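# Look-Ahead Forests for Efficient Tree Embedding in Vertex Expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding a given tree, with $n$ nodes and maximum degree $d$, in a graph that is only known to be a vertex expander. Friedman and Pippenger proved in 1987 that the tree is always there, but their argument takes exponential time. We give a deterministic polynomial-time algorithm for every graph in which sets of at most $n^{1+\varepsilon}$ vertices expand by a factor $20d/\varepsilon^2$, where $0<\varepsilon\le 1/4$. In particular, expansion $O(d\log^2 n)$ on sets of at most $2n$ vertices is enough. Earlier algorithmic versions of the theorem need a spectral gap, or expansion that survives the deletion of half the edges at each vertex. Our method also gives an algorithmic form of Haxell's theorem on almost spanning trees, with polylogarithmic losses.

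The algorithm keeps a provisional complete tree below each vertex that still needs children. It regrows these trees with a local push-relabel procedure, which either succeeds or exposes a set whose expansion has been used up. A potential function steers the embedding so that the exposed sets never block it.

## 1. Introduction

For a graph $G=(V,E)$ and a set $X\subseteq V$, let $N(X)$ be the set of vertices with a neighbor in $X$. An *embedding* of a tree $T$ in $G$ is an injective map from the nodes of $T$ to $V$ that takes edges to edges. Friedman and Pippenger [FP87] proved that if
$$|N(X)|\ge (d+1)|X|\qquad\text{whenever } |X|\le 2n-2,$$
then every tree with $n$ nodes and maximum degree at most $d$ embeds in $G$. Their theorem and its refinement by Haxell [Hax01] are basic tools for sparse graphs. They underlie results on size-Ramsey numbers [FP87], on large trees in random graphs [AKS07, BCPS10, Mon19], and on Hamilton cycles in expanders [DMM+24].

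The proof adds one leaf at a time while preserving an inequality for every small vertex set. There are exponentially many such sets, so the proof does not give an efficient algorithm. Dellamonica and Kohayakawa [DK08] took up this problem and solved it for suitable subgraphs of spectral expanders. Draganić, Krivelevich and Nenadov [DKN22] give an algorithm for graphs that expand *robustly*: each small set must still expand after an adversary deletes slightly more than half of the edges at each of its vertices. To our knowledge, no polynomial-time version of the theorem was known that assumes vertex expansion alone.

We give one. Let $0<\varepsilon\le 1/4$ and suppose that
$$|N(X)|\ge 20\,\varepsilon^{-2}d\,|X|\qquad\text{whenever } |X|\le n^{1+\varepsilon}.$$
Then our algorithm embeds any tree with $n$ nodes and maximum degree at most $d$, with its root at any prescribed vertex (Theorem 5.3). It is deterministic, and the exponent of its running time does not depend on $\varepsilon$ or $d$. For fixed $\varepsilon$, the expansion factor is within a constant of that of Friedman and Pippenger. For $\varepsilon=1/\log_2 n$, the condition concerns only sets of size at most $2n$, and the factor is $20d\log_2^2 n$.

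We do not reach the exact parameters of [FP87]. Whether expansion $O(d)$ on sets of size $O(n)$ suffices for a polynomial-time algorithm is left open here. On the narrower classes of graphs that they cover, the earlier algorithms do find trees of linear size at constant expansion.

**Robust versus plain expansion.** The algorithms of [DK08, DKN22] rest on an online matching algorithm of Aggarwal et al. [ABC+96]. It watches every vertex and reserves neighbors for it once too many of its edges lead to used vertices. Robustness guarantees that a set cannot run out of neighbors before its members give this warning.

Plain expansion carries no such guarantee. Take a bounded-degree expander, partition it into large blocks, and turn each block into a clique. Vertex expansion does not decrease. Yet a block can lose all its outside neighbors while each member loses only a small fraction of its edges.

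We therefore make no attempt to detect a bad set in time. Below every vertex that still needs children, we keep a wider tree of logarithmic height. A bad set is discovered only when an attempt to regrow these trees fails. Its vertices then keep whatever children they currently have, so only those that happen to be leaves become dead ends. Expansion bounds the total number of vertices ever discovered. A new dead end always lies far below the embedded tree, which leaves enough choices to steer around it.

**Other previous work.** Feldman, Friedman and Pippenger [FFP88] used an argument like that of [FP87] for online matching and nonblocking networks. Bauwens and Zimand [BZ22] give efficient online matching in lossless expanders. Girão and Hurley [GH24] adapt the reservation strategy to induced trees. Sudakov and Vondrák [SV07] embed trees by self-avoiding random walks, under assumptions such as large girth.

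Our subroutine belongs to the push-relabel family of Goldberg and Tarjan [GT88]. We use the technique of Henzinger, Rao and Wang [HRW17] of bounding the labels, so that the procedure runs locally and a failure yields a poorly expanding set. Collecting such sets, and bounding their union by the damage done to the graph, is familiar from expander pruning [SW19]. Our potential is of Erdős–Selfridge type [ES73]. All proofs below are self-contained.

**Extensions.** Haxell's theorem allows trees much larger than the sets on which expansion is assumed. We prove an algorithmic counterpart (Theorem 5.4). It suffices that sets of fewer than $m$ vertices expand by a factor $O(d\log^2 n)$ and that sets of $m$ vertices have $n+O(d^2m\log^3 n)$ neighbors. The tree may therefore cover almost all of $G$.

The algorithm also has an online form. It reads only out-neighborhoods, so all our results hold as well for trees directed away from the root in directed graphs.

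**Organization of the paper.** Section 2 fixes notation. Section 3 presents and analyzes the push-relabel procedure. Section 4 builds the embedding algorithm on top of it. Section 5 chooses the parameters and derives the main theorems.

## 2. Preliminaries and notation

Graphs are finite, nonempty and simple, and are given by adjacency lists. We write $N(X)=\bigcup_{x\in X}N(x)$, so $N(X)$ may meet $X$. We write $\log$ for the base-2 logarithm and $\ln$ for the natural one. Running times refer to a word RAM, with arrays indexed by $V$ initialized lazily.

All trees are rooted. The *depth* of a vertex is its distance from the root, and its *height* is the largest distance to one of its descendants. A *leaf* is a vertex without children. A *complete $D$-ary tree of height $g$* has all its leaves at depth $g$, and every other vertex has exactly $D$ children.

We speak of the *nodes* of the tree $T$ to be embedded and the *vertices* of $G$. Of $T$ we assume only that each node has at most $d$ children, where $d\ge 1$.

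## 3. Growing complete trees

The basic step of our algorithm grows disjoint complete trees from given roots while avoiding a forbidden set $F$. The graph outside $F$ need not be an expander. When the step fails, it returns a set with few neighbors outside $F$. This guarantee refers to $F$ alone, so the failure is never blamed on vertices occupied by the provisional trees themselves.

### 3.1 The Grow procedure

Fix integers $D\ge2$, $\Gamma\ge D+1$ and $H\ge1$. The input is a set $F\subseteq V$, a set of roots $R\subseteq F$, and a requested height $g(r)\in\{1,\dots,H\}$ for each $r\in R$.

Each vertex $v$ has an integer *label* $\ell(v)\ge0$. A vertex $y\notin F$ may have one *parent* $p(y)$, with $y\in N(p(y))$, and is then a *child* of $p(y)$. Vertices of $F$ never have parents. The *price* of $y$ is $\pi(y)=\ell(p(y))$, or $0$ if $y$ has no parent. A vertex is *active* if its label is positive and it has fewer than $D$ children. We write
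$$a_j=|\{v:\ell(v)\ge j\}|.$$

An active vertex tries to obtain a child that is free or whose parent has a smaller label. It may do so through a chain of exchanges among vertices of its own label. If this is impossible, every vertex reached by the search moves up one label. The set $Y_j$ records the vertices that reached label $j$ in this way.

> **Algorithm 1: Grow$(F,R,g)$**
>
> Set $\ell(r)=g(r)$ for $r\in R$ and $\ell=0$ elsewhere. No vertex has a parent, and every $Y_j$ is empty.
>
> **While** there is an active vertex $x$:
>
> 1. *Search.* Let $j=\ell(x)$. Let $W$ consist of $x$ and all vertices reachable from $x$ by steps $v\to p(y)$, where $y\in N(v)\setminus F$ and $\pi(y)=j$.
> 2. *Push*, if some $v\in W$ has a neighbor $y\notin F$ with $\pi(y)<j$. Take a path of steps $x=v_0,\dots,v_t=v$ through distinct vertices, where $v_i=p(y_i)$ and $y_i\in N(v_{i-1})$. Put $y_{t+1}=y$, and set $p(y_{i+1})\leftarrow v_i$ for $i=0,\dots,t$.
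> 3. *Relabel*, otherwise. Give every vertex of $W$ the label $j+1$, and add $W$ to $Y_{j+1}$. If now $\Gamma|Y_{j+1}|>D\,a_{j+1}$, **return** $Y_{j+1}$.
> 4. *Propagate.* While some $y$ has $\ell(y)<\pi(y)-1$, set $\ell(y)\leftarrow\pi(y)-1$.
>
> **Return**, for each $r\in R$, the tree of its descendants down to depth $g(r)$.

**Theorem 3.1.** *Let $M=\sum_{r\in R}(D+D^2+\dots+D^{g(r)})$ be the number of edges of the requested forest, and let $B=M(1-D/\Gamma)^{-H}$. In time $O(1+HB^2(B+|F|))$, Grow returns one of the following.*

1. *Vertex-disjoint complete $D$-ary trees in $G$, one of height $g(r)$ rooted at each $r\in R$, with all non-root vertices outside $F$.*
2. *A nonempty set $X\subseteq R\cup(V\setminus F)$ with $|N(X)\setminus F|<\Gamma|X|$ and $|N(X)\setminus F|\le B$.*

### 3.2 Analysis of Grow

**Observation 3.2.** *Throughout the execution:*

- *(a) labels and prices never decrease;*
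- *(b) every vertex has at most $D$ children, and only vertices of positive label have children;*
- *(c) for $j\ge1$, at most $Da_j$ vertices have price at least $j$;*
- *(d) every vertex of $N(Y_j)\setminus F$ has price at least $j$;*
- *(e) every vertex of positive label lies in $R\cup(V\setminus F)$.*

*Proof.* All vertices of $W$ have label $j$. In a push, $y_1,\dots,y_t$ are distinct because their parents are distinct, and $y_{t+1}$ differs from them in price. So $x$ gains one child, each of $v_1,\dots,v_t$ exchanges one child for another, and the former parent of $y_{t+1}$, if there is one, loses a child. The price of $y_{t+1}$ rises to $j$, and no other price changes. The remaining steps only raise labels. This proves (a) and (b), and (c) follows from (b).

Just before a relabel, every $y\in N(W)\setminus F$ has price at least $j$. If its price is exactly $j$, then $p(y)\in W$. Hence all these vertices have price at least $j+1$ after the relabel. Together with (a), this gives (d).

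Finally, a label can rise from zero only by propagation. That step applies only to vertices with a parent, which lie outside $F$. This gives (e). ∎

The test in the relabel step limits how much of the graph the procedure can touch.

**Lemma 3.3.** *Whenever the condition of the main loop is tested, all labels are at most $H$, and $Da_1\le B$.*

*Proof.* Propagation never raises the maximum label. If a relabel first creates the label $H+1$, then $a_{H+1}=|Y_{H+1}|>0$, and the procedure returns because $\Gamma>D$. So $a_{H+1}=0$ at every test of the loop condition.

At these times we also have $\Gamma|Y_j|\le Da_j$ for all $j$. Indeed, this inequality is checked whenever $Y_j$ grows, and $a_j$ never decreases.

Fix $1\le j\le H$, and let $r_j$ be the number of roots with $g(r)\ge j$. Consider the first moment at which a vertex $v$ has label at least $j$. There are three possibilities.

- It is the initialization. Then $v$ is counted by $r_j$.
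- It is a relabel. Relabels raise labels by exactly one, so $v\in Y_j$.
- It is a propagation step. Then $v$ has price at least $j+1$ from that moment on.

By Observation 3.2(c),
$$a_j\le r_j+|Y_j|+Da_{j+1}\le r_j+\frac D\Gamma a_j+Da_{j+1}.$$
With $\beta=(1-D/\Gamma)^{-1}$, this reads $a_j\le\beta(r_j+Da_{j+1})$.

Let $f_j$ be the number of vertices of height at least $j$ in the requested forest. Then $f_{H+1}=0$, $f_j=r_j+Df_{j+1}$, and $Df_1=M$. Downward induction gives $a_j\le\beta^{H-j+1}f_j$. Hence $Da_1\le\beta^HM=B$. ∎

*Proof of Theorem 3.1.* Suppose first that the procedure returns $X=Y_j$. By Observation 3.2(c) and (d), and by the test that caused the return,
$$|N(X)\setminus F|\le Da_j<\Gamma|X|.$$
Every vertex of $N(X)\setminus F$ has a parent. At the start of the last iteration at most $Da_1\le B$ vertices had a parent, and that iteration changed no parents. So $|N(X)\setminus F|\le B$. Observation 3.2(e) gives $X\subseteq R\cup(V\setminus F)$.

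Suppose instead that the loop ends. Every vertex $v$ of positive label then has exactly $D$ children, each of label at least $\ell(v)-1$. Since $\ell(r)\ge g(r)$, we can follow children from $r$ for $g(r)$ steps, with $D$ choices at each step. Each vertex has at most one parent, and roots have none. A vertex reached in this way therefore determines its root and its path from that root. So the returned trees are complete and vertex-disjoint.

For the running time, at most $B$ vertices ever have a parent and each push raises a price, so there are at most $HB$ pushes. Similarly, there are $O(HB)$ relabels.

A search visits at most $B$ vertices, and we stop it as soon as a push becomes possible. A neighbor outside $F$ that has no parent allows a push, so the search reads at most $|F|+B+1$ entries of each adjacency list. Thus steps 1–3 take time $O(B(B+|F|))$ per iteration. Propagation costs $O(1)$ per push and $O(D)$ per label increase, which is $O(HB)$ in total. ∎

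## 4. The look-ahead framework

We describe the embedding algorithm in an online setting, identifying each embedded node with its image. Initially the embedded tree is a single prescribed vertex $v_0$, which is *open*. The algorithm then receives requests of two kinds.

- **Extend$(u)$**, where $u$ is open and has been extended fewer than $d$ times. The algorithm must irrevocably name an unused neighbor of $u$. This neighbor becomes an open child of $u$.
- **Close$(u)$**, where $u$ is open. After this request, $u$ is no longer open.

A request sequence is *$(n,d,k)$-bounded* if it embeds at most $n$ vertices in total and at most $k$ vertices are open at any time.

Fix integers $b\ge2$ and $h\ge1$, and put
$$D=b+d-1,\qquad H=h+1.$$
Fix also integers $\Gamma\ge D+1$ and $1\le m\le b^h$, and put
$$S=2k\left(\frac{D}{1-D/\Gamma}\right)^{H},\qquad s=n+2\Gamma m+S.$$
The expansion conditions we need are:

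- **(E1)** $|N(X)|\ge\min\{2\Gamma|X|,\ s\}$ for every $X\subseteq V$.
- **(E2)** $|N(X)|\ge\min\{n+2\Gamma|X|,\ s\}$ for every $X\subseteq V$ with $|X|\ge m$.

**Theorem 4.1.** *On any graph $G$ and any $(n,d,k)$-bounded request sequence, Algorithm 2 either answers every request or outputs a set violating (E1) or (E2). Its total running time is $O(s^4\log s)$.*

**The look-ahead forest.** Let $P$ be the set of embedded vertices. For each open $u$, the algorithm stores a tree $L_u\subseteq G$ rooted at $u$. These trees form the *look-ahead forest*. In this section, children, leaves and depths refer to this forest.

The algorithm also stores a set $Z$ of *marked* vertices, which is the union of the sets returned by Grow, and a set $Q$ of *pinned* vertices. When a vertex is marked, its current children, if it has any, are pinned. The forbidden set is always
$$F=P\cup Z\cup Q.$$
The sets $P$, $Z$ and $Q$ may overlap, and they only grow.

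**Frozen vertices and the frontier.** A vertex of the forest is *frozen* if it and all its ancestors are marked. It is on the *frontier* if it is unmarked and all its proper ancestors are marked. In particular, an unmarked root is on the frontier. Every vertex of the forest is frozen, lies on the frontier, or is a proper descendant of exactly one frontier vertex. To repair the forest, we keep the first two kinds and regrow the rest.

**Danger.** A marked leaf will never receive children. The following quantity measures how much such leaves constrain us.

**Definition 4.2.** The *danger* of a rooted tree $L\subseteq G$ is
$$\delta(L)=\sum_{x\in Z,\ x\text{ a leaf of }L} b^{-\operatorname{depth}_L(x)}.$$

> **Algorithm 2: Embedding with look-ahead**
>
> **Start.** Set $P=\{v_0\}$ and $Z=Q=\emptyset$. Call Grow with $F=R=\{v_0\}$ and $g(v_0)=H$. If it returns a set, output that set and stop. Otherwise let $L_{v_0}$ be the returned tree.
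>
> **Close$(u)$.** Discard $L_u$.
>
> **Extend$(u)$.**
>
> 1. *Detach.* Among the children of $u$ in $L_u$, choose a child $c$ whose subtree, rooted at $c$, has the least danger. Detach this subtree and call it $L_c$. Add $c$ to $P$ and answer the request with $c$.
> 2. Let $R$ be the set of all frontier vertices of depth less than $H$, and let $g(r)=H-\operatorname{depth}(r)$. Call Grow$(F,R,g)$.
> 3. *Replace*, if Grow returns trees. Substitute them for the subtrees rooted at the vertices of $R$. The request is finished.
> 4. *Mark*, if Grow returns a set $X$. Leave the forest unchanged. Add $X$ to $Z$, and add to $Q$ all children that vertices of $X$ have in the forest. If $|Z|\ge m$, output $Z$ and stop. Otherwise go to step 2.

### 4.1 Analysis

We first show that the algorithm can continue as long as $|Z|<m$. We then show that $Z$ violates (E2) if it ever reaches size $m$.

**Lemma 4.3.** *After a successful start, and after every later step, the following hold.*

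- *(a) The trees $L_u$ are vertex-disjoint subgraphs of $G$ of height at most $H$, and $L_u$ meets $P$ only in $u$.*
- *(b) Every non-root vertex has $0$ or $D$ children. A root that has been extended $i$ times has between $D-i$ and $D$ children.*
- *(c) Every child of a marked vertex is pinned.*
- *(d) Every unmarked leaf has depth at least $h$. Between requests, it has depth exactly $H$.*
- *(e) Every open $u$ satisfies $\delta(L_u)\le|Z|\,b^{-h}$.*

*Moreover, every answer is an unused neighbor of $u$, and every call to Grow has $R\subseteq F\setminus Z$.*

*Proof.* The statements hold after the start, and closing a vertex preserves them. We check the other steps in turn.

*Detach.* The vertex $u$ has been extended at most $d-1$ times. By (b), it has at least $D-d+1=b$ children. Writing $L_{c'}$ for the subtree rooted at a child $c'$, we have
$$\sum_{c'}\delta(L_{c'})=b\,\delta(L_u).$$
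The algorithm has not stopped, so $|Z|<m\le b^h$. Hence the chosen child satisfies
$$\delta(L_c)\le\delta(L_u)\le|Z|\,b^{-h}<1.$$

We claim that $c$ is not a leaf. If it were a marked leaf, then $\delta(L_c)=1$. If it were an unmarked leaf, then its depth in $L_u$ would be $1<H$, contrary to (d). So $c$ has $D$ children, as (b) requires of a new root.

The vertex $u$ keeps at least $b-1\ge1$ children. So no new leaf is created, and $\delta(L_u)$ does not increase. The unmarked leaves of $L_c$ now have depth $H-1=h$. By (a), $c$ is a neighbor of $u$ that was not in $P$. Statements (a) and (c) are preserved.

*The call to Grow.* A frontier vertex is unmarked. It is either a root, and so lies in $P$, or a child of a marked vertex, and so lies in $Q$ by (c). Thus the whole frontier is contained in $F\setminus Z$.

*Mark.* The forest does not change, and pinning restores (c). Each newly marked leaf has depth at least $h$ by (d). It therefore adds at most $b^{-h}$ to the danger of its tree, which preserves (e).

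*Replace.* The retained vertices are frozen or on the frontier, so they lie in $F$. The non-root vertices of the new trees are distinct and lie outside $F$. This gives (a).

Frozen vertices keep all their children, and the new trees are complete and $D$-ary, so (b) holds. The new trees contain no marked vertex. Hence (c) is preserved, and no danger increases.

Finally, an unmarked leaf is either a frontier vertex of depth $H$ or a leaf of a new tree. In both cases its depth is $H$, which gives (d). ∎

**Lemma 4.4.** *Every call to Grow has $B\le S$. Every set it returns is nonempty and disjoint from the current $Z$.*

*Proof.* Attach the requested trees, as abstract trees, to the retained part of the forest. The result has at most $k$ trees, height at most $H$, and at most $D$ children per vertex. Therefore
$$M\le k(D+\dots+D^H)\le2kD^H,$$
and so $B\le S$. A returned set is nonempty and lies in $R\cup(V\setminus F)$ by Theorem 3.1. Both $R$ and $V\setminus F$ are disjoint from $Z$. ∎

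The next bound charges the neighborhood of $Z$ to the embedded tree and to $Z$ itself. The look-ahead trees built and discarded along the way do not enter it.

**Lemma 4.5.** *After every step, $|F\cup N(Z)|\le n+2\Gamma|Z|$. The inequality is strict if $Z\ne\emptyset$.*

*Proof.* Each vertex is marked at most once, and at that moment at most $D$ of its children are pinned. Hence
$$|F|\le n+(D+1)|Z|\le n+\Gamma|Z|.$$
The set $Z$ is the disjoint union of the returned sets $X_1,X_2,\dots$. Each satisfies $|N(X_i)\setminus F_i|<\Gamma|X_i|$, where $F_i\subseteq F$ is the forbidden set of the corresponding call. Summing gives $|N(Z)\setminus F|\le\Gamma|Z|$, with strict inequality if $Z\neq\emptyset$. ∎

*Proof of Theorem 4.1.* If the algorithm never stops, Lemma 4.3 shows that its answers are valid. Each request terminates, because every failed call enlarges $Z$.

Suppose it stops at the start with a set $X$. Since $F=\{v_0\}$, Theorem 3.1 and Lemma 4.4 give
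$$|N(X)|<\Gamma|X|+1\le2\Gamma|X|\qquad\text{and}\qquad|N(X)|\le S+1<s.$$
So $X$ violates (E1).

Suppose it stops with $|Z|\ge m$. By Lemma 4.5, $|N(Z)|<n+2\Gamma|Z|$. Let $Z'$ and $F'$ be the marked and forbidden sets before the last call, and let $X$ be the set returned by that call. Since $|Z'|<m$,
$$|N(Z)|\le|F'\cup N(Z')|+|N(X)\setminus F'|<n+2\Gamma m+S=s.$$
So $Z$ violates (E2).

There are at most $n$ successful calls to Grow and at most $m$ failed ones, and $n+m\le s$. Each call has $B\le s$ and $|F|\le s$. Also $H\le\log s$, since $2^H\le S$. By Theorem 3.1, each call takes time $O(s^3\log s)$. This dominates the cost of updating the forest and comparing dangers. The latter are exact comparisons, because $b^H\delta$ is an integer with $O(\log s)$ bits. ∎

## 5. Parameters and running time

When $T$ is known in advance, the standard device of visiting the largest subtree last keeps few nodes open.

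**Lemma 5.1.** *Every rooted tree with $n\ge2$ nodes and at most $d$ children per node is built by an $(n,d,k)$-bounded request sequence with $k=\lfloor\log n\rfloor+1$. The sequence can be computed in linear time.*

*Proof.* To visit a leaf, close it. To visit any other node $u$, go through its children, taking one with a largest subtree last. For each child $c$, request Extend$(u)$ to create $c$, close $u$ if $c$ is the last child, and then visit $c$.

Just after Extend$(u)$, the open nodes are $u$, its new child, and those proper ancestors of $u$ whose child toward $u$ is not the last one. The subtree size at least halves below each such ancestor. If there are $t$ of them, the subtree of $u$ has at most $n/2^t$ nodes. It also has at least two, so $t+2\le\lfloor\log n\rfloor+1$. ∎

Two factors make $S$ larger than $m$. The look-ahead trees branch $D$ ways while the danger decays only at rate $b$, and Grow uses a factor $(1-D/\Gamma)^{-1}$ of extra room per level. These factors are the source of our loss against [FP87]. We make each of them at most $1+1/q$ per level.

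**Lemma 5.2.** *Let $q\ge4$ and $1\le m\le n$ be integers. Put $b=qd$ and $\Gamma=(q+1)D$, and let $h$ be the least positive integer with $b^h\ge m$. Then*
$$\Gamma\le(q+1)^2d\qquad\text{and}\qquad S\le 2e\,k\,q^2d^2\,m\,n^{2/(q\ln q)}.$$

*Proof.* We have $D\le(q+1)d$, which gives the first bound. It also gives
$$\frac{D}{1-D/\Gamma}=D\,\frac{q+1}{q}\le b\left(1+\frac1q\right)^2\le b\,e^{2/q}.$$
By the choice of $h$, we have $b^{h-1}\le m$. Hence $b^H\le q^2d^2m$ and $H\le2+\ln n/\ln q$. Therefore
$$e^{2H/q}\le e^{4/q}\,n^{2/(q\ln q)}\le e\,n^{2/(q\ln q)}.$$
Substituting these bounds into the definition of $S$ finishes the proof. ∎

**Theorem 5.3.** *Let $n\ge2$ and $0<\varepsilon\le1/4$. Suppose that $G$ satisfies*
$$|N(X)|\ge20\,\varepsilon^{-2}d\,|X|\qquad\text{whenever }|X|\le n^{1+\varepsilon}.$$
*Given a rooted tree $T$ with $n$ nodes and at most $d$ children per node, and a vertex $v_0$, a deterministic algorithm embeds $T$ in $G$ with its root at $v_0$. It runs in time $O(\sigma^4\log\sigma)$, where $\sigma=\min\{|V|,\ 20\varepsilon^{-2}d\,n^{1+\varepsilon}\}$.*

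*In particular, for $n\ge16$ it suffices that $|N(X)|\ge20d(\log n)^2|X|$ whenever $|X|\le2n$.*

*Proof.* Let $q=\lceil2/\varepsilon\rceil\ge8$ and $A=(q+1)^2d$. Since $q+1\le2/\varepsilon+2\le2.5/\varepsilon$, we have $3A\le20\varepsilon^{-2}d$. So every set of at most $t=\lfloor n^{1+\varepsilon}\rfloor$ vertices expands by a factor $3A$. If $n\le A$, the minimum degree is at least $n$, and we embed $T$ greedily in time $O(n^2)$. Assume from now on that $n>A$.

Let $m=\lceil n/A\rceil\le2n/A$. Take $k\le2\log n$ from Lemma 5.1 and the other parameters from Lemma 5.2. Then $\Gamma\le A$. Since $\ln q>2$, we also have $S\le4e\,kd\,n^{1+1/q}$. Therefore
$$s\le n+4n+11kd\,n^{1+1/q}\le16kd\,n^{1+1/q}.\tag{1}$$
The inequality $\log x\le0.54x$, applied to $x=n^{1/q}$, gives $\log n\le0.54\,q\,n^{1/q}$. Using also $(q+1)^2\ge9q$ and $t\ge\frac23n^{1+\varepsilon}$, we obtain
$$s\le18\,qd\,n^{1+2/q}\le2A\,n^{1+\varepsilon}\le3At.$$

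We now check (E1) and (E2).

- If $|X|\ge t$, then $X$ contains a set of size $t$. So $|N(X)|\ge3At\ge s$.
- If $|X|<t$, then $|N(X)|\ge3A|X|\ge2\Gamma|X|+A|X|$. The last term is at least $n$ when $|X|\ge m$.

By Theorem 4.1, Algorithm 2 answers all the requests of Lemma 5.1, and so embeds $T$, in time $O(s^4\log s)$. Applying (E1) to $X=V$ shows that $s\le|V|$. Together with $s\le 3At$, this gives $s\le\sigma$.

The last statement is the case $\varepsilon=1/\log n$. ∎

**Theorem 5.4.** *Let $n\ge16$, $1\le m\le n$ and $q=\lceil\log n\rceil$. Suppose that $G$ satisfies*

- *$|N(X)|\ge4q^2d\,|X|$ whenever $|X|<m$, and*
- *$|N(X)|\ge n+20q^3d^2m$ whenever $|X|=m$.*

*Then any rooted tree with $n$ nodes and at most $d$ children per node can be embedded in $G$, with its root at any prescribed vertex, in deterministic time $O(|V|^4\log|V|)$.*

*Proof.* Use Lemmas 5.1 and 5.2 with these values of $q$ and $m$. Here $k\le q+1\le5q/4$, and $n^{2/(q\ln q)}\le2^{2/\ln4}=e$. Thus
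$$S\le\tfrac52e^2q^3d^2m\le19q^3d^2m\qquad\text{and}\qquad2\Gamma\le4q^2d\le q^3d^2.$$
It follows that $s\le n+20q^3d^2m$.

The first hypothesis gives (E1) for sets of size less than $m$. The second gives $|N(X)|\ge s$ for all other sets. So (E1) and (E2) hold, and $s\le|V|$ as before. Theorem 4.1 completes the proof. ∎

**Remarks.** The hypotheses need not be verified in advance. If the algorithm fails on some graph, the two proofs above turn its output into a set that violates the stated hypothesis, passing to a subset of size $t$ or $m$ where necessary.

If the tree is revealed by an adversary one leaf at a time, we can take $k=n$. Inequality (1) then gives $s\le16d\,n^{2+1/q}$. So the same algorithm works fully online, in polynomial time, provided that sets of at most $n^{2+\varepsilon}$ vertices expand by a factor $20\varepsilon^{-2}d$.
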